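\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\T}{{\mathcal T}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{{\varepsilon}}

\begin{document}

\title{Square-tiled hyperbolic surfaces with few systoles that fill}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Fortier Bourque's theorem that for every $\eps>0$, some closed hyperbolic surface of some genus $g$ is filled by at most $\eps g$ systoles. The surface is glued from hyperbolic squares along a finite quotient of a free product of two cyclic groups. The same construction yields critical points of the systole function of index at most $\eps g$.
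\end{abstract}

\maketitle

\section{Introduction}

The \emph{systoles} of a closed hyperbolic surface are its shortest closed geodesics, and a collection of curves \emph{fills} if it cuts the surface into disks. Thurston \cite{Thurston} proposed the surfaces whose systoles fill as a spine for moduli space, which raised the question of how few systoles it takes to fill a surface of genus $g$. Anderson, Parlier and Pettet proved that asymptotically at least $\pi g/\log g$ are needed \cite[Theorem 3]{APP}. Examples filled by $2g$ systoles exist in every genus \cite{Schmutz,APP}, and Fortier Bourque \cite{FB} discovered that one can do much better.

\begin{thm}[Fortier Bourque] \label{thm:few}
Given $\eps>0$, there is a closed hyperbolic surface of some genus $g\geq 2$ which is filled by a set of at most $\eps g$ systoles.
\end{thm}

We know of three earlier proofs. The original one assembles right-angled polygons into blocks along flag-transitive maps of large girth, and then assembles the blocks along strict polygonal graphs of large girth. Irmer and Mathieu \cite{IM} obtained $o(g/\sqrt{\log g})$ systoles from the word combinatorics and the Tits representation of certain Coxeter groups. Recently, Mathieu \cite{Mathieu} reached the optimal order $g/\log g$, for infinitely many $g$, with a simpler argument. He realizes a genus $2$ surface group inside a quaternion order by explicit matrices and determines the systoles of suitable congruence covers.

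In each of these proofs, a right-angled polygon is chosen first, following Schmutz Schaller \cite{Schmutz}. Its copies must then be glued so that both the polygons and the future systoles close up as prescribed. Our observation is that there is no need to prescribe the polygon. If we only ask that the future systoles close up after $p$ steps, then the relevant group is the free product $\Z_p * \Z_p$, whose relations are evident and whose finite quotients are easy to write down. We choose such a quotient first and let it dictate the geometry. This is possible because an area comparison bounds the combinatorial length of short geodesics independently of the quotient.

The resulting proof of Theorem~\ref{thm:few} uses no arithmetic, no Coxeter or linear groups, and no existence theorem for maps or graphs. Beyond the basics of hyperbolic surfaces, it needs only the normal form in a free product and one formula for right triangles. It determines all the systoles of the surface, so it also gives the second result announced in \cite{FB}.

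\begin{thm}[Fortier Bourque] \label{thm:critical}
Given $\eps>0$, the surface in Theorem~\ref{thm:few} can be chosen to be a critical point of the systole function on Teichm\"uller space, of index at most $\eps g$.
\end{thm}

What we gain is simplicity only: our bound on the genus is far weaker than those of \cite{IM} and \cite{Mathieu} (see Remark~\ref{rem:genus}). Several ingredients are borrowed. Residual finiteness is also used to remove short loops in \cite{FB}, and \cite{IM} uses congruence quotients for the same purpose. Our gluing pattern is that of a regular origami (see \cite{MYZ}), with hyperbolic squares instead of Euclidean ones. The two runs in the proof of Proposition~\ref{prop:systoles} play the role of the two backtracks in \cite[Proposition 4.1]{FB}, and Theorem~\ref{thm:critical} is deduced from symmetry as in \cite[Section 6]{FB}.

\subsection*{Organization}
We construct the finite group in Section~\ref{sec:group} and the surface in Section~\ref{sec:gluing}. In Section~\ref{sec:systoles} we find the systoles, which completes the proof of Theorem~\ref{thm:few}. Section~\ref{sec:critical} is only needed for Theorem~\ref{thm:critical}.

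\section{Groups with few short relations} \label{sec:group}

Fix an integer $p\geq 3$. We consider words in the four letters $a$, $a^{-1}$, $b$, $b^{-1}$. A word is \emph{reduced} if no letter is followed by its inverse, and a \emph{run} is a string of $p$ consecutive equal letters.

The next lemma is a form of the residual finiteness of $\Z_p*\Z_p$ (see \cite{Gruenberg}). We include the classical proof by permutations, which goes back to Schreier in the case of free groups.

\begin{lem} \label{lem:group}
For every integer $R\geq 1$, there is a finite group $G$ generated by two elements $a$ and $b$ with $a^p=b^p=1$, such that every non-empty reduced word of length at most $R$ which is trivial in $G$ contains a run.
\end{lem}
\begin{proof}
Each element of $\langle x,y \mid x^p=y^p=1\rangle$ is uniquely a product of \emph{syllables}, which are alternately non-trivial powers of $x$ and of $y$. Let $\Omega$ be the finite set of elements with at most $R$ syllables. Let $a$ be the permutation of $\Omega$ which acts as right multiplication by $x$ on each coset $f\langle x\rangle$ contained in $\Omega$ and fixes all other points. Define $b$ in the same way using $y$. Then $a^p=b^p=1$. Let $G$ be the group generated by $a$ and $b$, acting on the right.

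If $f$ has fewer than $R$ syllables, then $f\langle x\rangle$ and $f\langle y\rangle$ lie in $\Omega$, so $f\cdot a^j=fx^j$ and $f\cdot b^j=fy^j$ for all $j$. A non-empty reduced word of length at most $R$ with no run is an alternating product of $k$ powers of $a$ and $b$, where $1\leq k\leq R$ and no exponent is divisible by $p$. Applying these powers one at a time, we see that the word sends $1\in\Omega$ to an element with $k$ syllables. Hence it is non-trivial in $G$.
\end{proof}

From now on, $R$ is an integer such that
\begin{equation} \label{eq:R}
R\geq \frac{\text{area of a hyperbolic disk of radius } 4p+3}{\text{area of a hyperbolic disk of radius } 1/2},
\end{equation}
so that in particular $R>p$, and $G$ is any group as in Lemma~\ref{lem:group}. By the lemma, $a$ and $b$ have order exactly $p$. Let $m$ be the order of $aba^{-1}b^{-1}$. The word $(aba^{-1}b^{-1})^m$ is reduced, is trivial in $G$, and has no run. Therefore
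\begin{equation} \label{eq:m}
4m>R,
\end{equation}
and in particular $m\geq 2$. This is all we will know about $m$.

\section{Gluing squares} \label{sec:gluing}

\subsection*{The square}
Let $Q$ be the regular hyperbolic quadrilateral with interior angles $\pi/(2m)$. We refer to it as a \emph{square}, and call its sides right, top, left and bottom in counterclockwise order. Its two \emph{axes} are the segments joining the midpoints of opposite sides, and $L$ denotes their common length. Each axis is the common perpendicular of the sides it joins. Thus any arc between opposite sides of $Q$ has length at least $L$, with equality only for an axis.

The center of $Q$, a vertex, and the midpoint of a side containing that vertex span a triangle with angles $\pi/4$, $\pi/(4m)$ and $\pi/2$. It follows that $\cosh(L/2)=\sqrt2\cos(\pi/(4m))$ \cite[Theorem 2.2.2]{Buser}. For every $m\geq 2$, this number lies between $1.3$ and $1.5$, so
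\begin{equation} \label{eq:L}
1<L<2.
\end{equation}

\subsection*{The surface}
Take a copy $Q_h$ of $Q$ for each $h\in G$. Glue the right side of $Q_h$ to the left side of $Q_{ha}$, and the top of $Q_h$ to the bottom of $Q_{hb}$, by the isometries compatible with the orientations. The result is a closed, connected, oriented surface $X$.

Turning around the top right corner of $Q_h$, we pass through $Q_{ha}$, $Q_{hab}$ and $Q_{haba^{-1}}$, and arrive at the top right corner of $Q_{haba^{-1}b^{-1}}$. So exactly $4m$ corners meet at each vertex, for a total angle of $2\pi$, and $X$ is a hyperbolic surface. It has $|G|$ squares, $2|G|$ edges and $|G|/m$ vertices, so its genus $g\geq 2$ satisfies
\begin{equation} \label{eq:genus}
2g-2=|G|\,(1-1/m)\geq |G|/2.
\end{equation}

\subsection*{The core curves}
The horizontal axes join up into closed geodesics of length $pL$, one for each coset $h\langle a\rangle$. So do the vertical axes, with one geodesic for each coset $h\langle b\rangle$. We call these $2|G|/p$ geodesics the \emph{core curves}. They cut each square into four quadrants, and the $4m$ quadrants around any vertex form a disk. Hence the core curves fill $X$.

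\section{Systoles} \label{sec:systoles}

The squares become very large as $m$ grows. Nevertheless, a short closed geodesic can only visit a bounded number of them.

\begin{lem} \label{lem:crossings}
A closed geodesic $\gamma$ of length at most $pL$ in $X$ avoids the vertices, is transverse to the edges, and crosses them at most $R$ times.
\end{lem}
\begin{proof}
The squares lift to a tiling of $\HH^2$ in which adjacent tiles are mirror images. If a point $z$ lies outside a tile, then the line through some side separates $z$ from the center of that tile, and the center of the tile across that side is closer to $z$. So if $z$ is interior to a tile, then the nearest center to $z$ is the center of that tile. By continuity, every point of a tile is at least as close to its center as to any other center.

Since the core curves fill, $\gamma$ meets one of them. By \eqref{eq:L}, we can thus lift one period of $\gamma$ to a segment $\sigma$ of length less than $2p$ which starts within distance $1$ of the center $o$ of some tile. Suppose that a tile with center $o'$ meets $\sigma$ at a point $z$. Then $d(z,o')\leq d(z,o)<2p+1$, so $d(o,o')<4p+2$. The disk of radius $1/2$ about $o'$ is therefore contained in the disk of radius $4p+3$ about $o$. It is also contained in its own tile, because $L>1$. Comparing areas and using \eqref{eq:R}, we find that at most $R$ tiles meet $\sigma$.

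Each vertex belongs to $4m>R$ tiles, so $\gamma$ avoids the vertices. In particular, it does not run along an edge. Finally, tiles are convex, so each crossing takes $\sigma$ into a tile that it has not entered before.
\end{proof}

\begin{prop} \label{prop:systoles}
The systoles of $X$ are exactly the core curves.
\end{prop}
\begin{proof}
We must show that any closed geodesic $\gamma$ of length at most $pL$ is a core curve. Travel once around $\gamma$, and write down $a$, $a^{-1}$, $b$ or $b^{-1}$ whenever it leaves a square through the right, left, top or bottom side respectively. This produces a non-empty word $w$, of length at most $R$ by Lemma~\ref{lem:crossings}. A crossing labelled $c$ leads from $Q_h$ to $Q_{hc}$, so $w$ and its cyclic permutations are trivial in $G$. They are also reduced, since $\gamma$ cannot enter and leave a square through the same side.

By Lemma~\ref{lem:group}, $w$ contains a run. After a cyclic permutation, we have $w=c^pv$ for some letter $c$ and some reduced word $v$, which is trivial in $G$ because $c^p$ is. Note that between two consecutive crossings with the same label, $\gamma$ joins opposite sides of a square and hence travels a distance of at least $L$.

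If $v$ is non-empty, then it contains a run as well. Each of the two runs accounts for $p-1$ arcs between opposite sides, so $\gamma$ has length at least $2(p-1)L>pL$, a contradiction. Thus $w=c^p$, and $\gamma$ consists of $p$ arcs between opposite sides. As their total length is at most $pL$, they are all axes, and $\gamma$ is a core curve.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Take $p\geq\max(3,8/\eps)$. By Proposition~\ref{prop:systoles} and \eqref{eq:genus}, the systoles of $X$ fill and their total number is
\[
\frac{2|G|}{p}\leq \frac{8(g-1)}{p}<\eps g. \qedhere
\]
\end{proof}

\begin{remark} \label{rem:genus}
We can take $R=O(e^{4p})$, and the group built in Lemma~\ref{lem:group} permutes at most $2p^R$ points. This bounds $g$ by a triple exponential in $1/\eps$. By comparison, the genus in \cite{FB} is a tower of exponentials of height about $1/\eps$, while \cite{Mathieu} achieves a single exponential.
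\end{remark}

\section{Critical point and index} \label{sec:critical}

Let $Y$ be a point in the Teichm\"uller space $\T_g$, let $\calS$ be its set of systoles, and let $\ell_\alpha$ be the length function of $\alpha\in\calS$. One says that $Y$ is \emph{eutactic} if any tangent vector at $Y$ on which all the $d\ell_\alpha$ are non-negative is annihilated by all of them. The \emph{rank} of $Y$ is the dimension of the span of these differentials. We use the following characterization \cite[Theorem 1]{Akrout}.

\begin{thm}[Akrout] \label{thm:akrout}
The systole is a topological Morse function on $\T_g$, and a point is critical of index $j$ if and only if it is eutactic of rank $j$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Take $p\geq\max(3,8/\eps)$ again. We may assume that $G$ has an automorphism $\tau$ with $\tau(a)=b$ and $\tau(b)=a^{-1}$. Indeed, the subgroup of $G^4$ generated by $(a,b,a^{-1},b^{-1})$ and $(b,a^{-1},b^{-1},a)$ still satisfies the conclusion of Lemma~\ref{lem:group}, as one sees by projecting to the first factor, and the cyclic shift of coordinates is such an automorphism of it. Let $X$ be the corresponding surface.

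For each $k\in G$, sending every $Q_h$ to $Q_{kh}$ by the identity of $Q$ respects the gluings. So does sending every $Q_h$ to $Q_{\tau(h)}$ by a counterclockwise quarter turn. These maps generate a group $H$ of orientation-preserving isometries of $X$. It acts transitively on the triangles obtained by joining the center of each square to its corners. The quotient $X/H$ is one such triangle with its two legs identified and its base folded in half, that is, a sphere with three cone points.

As $H$ permutes the set $\calS$ of systoles of $X$, it fixes the covector $\omega=\sum_{\alpha\in\calS}d\ell_\alpha$. The cotangent space to $\T_g$ at $X$ is naturally the space of holomorphic quadratic differentials on $X$ (see \cite{IT}). Thus $\omega$ descends to a meromorphic quadratic differential on the sphere whose only possible poles are simple poles at the three cone points. A non-zero quadratic differential on the sphere has at least four poles counted with multiplicity, so $\omega=0$.

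Non-negative numbers with sum zero all vanish, so $X$ is eutactic. Its rank is at most $|\calS|<\eps g$, and Theorem~\ref{thm:akrout} completes the proof.
\end{proof}

\begin{thebibliography}{MYZ14}

\bibitem[Akr03]{Akrout}
H.~Akrout, \emph{Singularit\'es topologiques des systoles g\'en\'eralis\'ees}, Topology \textbf{42} (2003), no.~2, 291--308.

\bibitem[APP11]{APP}
J.~W. Anderson, H.~Parlier, and A.~Pettet, \emph{Small filling sets of curves on a surface}, Topology Appl. \textbf{158} (2011), 84--92.

\bibitem[Bus10]{Buser}
P.~Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Modern Birkh\"auser Classics, Birkh\"auser, Boston, 2010.

\bibitem[FB20]{FB}
M.~Fortier Bourque, \emph{Hyperbolic surfaces with sublinearly many systoles that fill}, Comment. Math. Helv. \textbf{95} (2020), no.~3, 515--534.

\bibitem[Gru57]{Gruenberg}
K.~W. Gruenberg, \emph{Residual properties of infinite soluble groups}, Proc. London Math. Soc. (3) \textbf{7} (1957), 29--62.

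\bibitem[IM23]{IM}
I.~Irmer and O.~Mathieu, \emph{Small systole sets and Coxeter groups}, preprint (2023), arXiv:2310.15531.

\bibitem[IT92]{IT}
Y.~Imayoshi and M.~Taniguchi, \emph{An introduction to Teichm\"uller spaces}, Springer, Tokyo, 1992.

\bibitem[Mat26]{Mathieu}
O.~Mathieu, \emph{Filling surfaces with very few systoles}, preprint (2026), arXiv:2606.28954.

\bibitem[MYZ14]{MYZ}
C.~Matheus, J.-C. Yoccoz, and D.~Zmiaikou, \emph{Homology of origamis with symmetries}, Ann. Inst. Fourier \textbf{64} (2014), no.~3, 1131--1176.

\bibitem[SS99]{Schmutz}
P.~Schmutz Schaller, \emph{Systoles and topological Morse functions for Riemann surfaces}, J. Differential Geom. \textbf{52} (1999), no.~3, 407--452.

\bibitem[Thu85]{Thurston}
W.~P. Thurston, \emph{A spine for Teichm\"uller space}, preprint (1985).

\end{thebibliography}

\end{document}
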